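\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\spp}{\mathbb{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\eop}{\begin{flushright}$\Box$\end{flushright}}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\title{\bf Paraconformal geometry of ODEs\\ from a residue formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dunajski and Tod proved that the solution space of an $n$th order ODE
carries a natural paraconformal structure exactly when $(n-2)$
differential polynomials vanish. We give a short proof, in which the
linearised equation is written as a residue and the $(n+1)$st root of
its kernel is taken. No recursion, normal form or invariant theory is
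needed. The proof gives all the conditions by one formula, and they are
PDEs of order three for every $n\geq 3$.
\end{abstract}

\section{Introduction}

Let $n\geq 2$, and let $y=Z(x,t)$ be the general solution of a smooth ODE
\begin{equation}\label{ode}
y^{(n)}=F(x,y,y',\dots,y^{(n-1)}).
\end{equation}
We work locally, so $x$ ranges over an interval $I$, and $t$ over an open
set $M\subset\R^n$, the space of solutions. Write $E=\nabla Z$ for the
differential of $Z$ with respect to $t$. The solution is general in the
sense that $E,E',\dots,E^{(n-1)}$ is a coframe on $M$ for each $x$. Thus
$(x,t)$ can replace $(x,y,\dots,y^{(n-1)})$ as local coordinates, and the
total derivative, denoted by a prime, becomes $\p/\p x$. Put
$F_i=\p F/\p y^{(i)}$. Applying $\nabla$ to (\ref{ode}) gives
\begin{equation}\label{lin}
LE=0,\qquad\mbox{where}\quad L=\p_x^n-\sum_{i=0}^{n-1}F_i\,\p_x^i .
\end{equation}

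The solutions through a point $(x,y)$ form a hypersurface $Z(x,t)=y$ in
$M$, with conormal $E$. For $n=3$ one can ask for a conformal structure in
which all these surfaces are null. There is one obstruction, found by
W\"unschmann \cite{Wu} and studied by Chern \cite{Ch} and Cartan
\cite{Ca}. Bryant \cite{Br} met the case $n=4$ in his work on exotic
holonomy. For general $n$ the relevant geometry is the following.

\begin{defi}
A paraconformal structure identifies $TM$ with the symmetric power
$S^{n-1}(\spp)$ of a real rank--two bundle $\spp\to M$, and hence $T^*M$
with $S^{n-1}(\spp^*)$. A hypersurface is maximally null if its conormal
at each point is a multiple of $e^{n-1}$ for some $e\in\spp^*$.
\end{defi}

Dunajski and Tod \cite[Theorem 1.2]{DT} showed that a paraconformal
structure making all the hypersurfaces $Z(x,t)=y$ maximally null exists if
and only if $(n-2)$ polynomials in the $F_i$ and their first $(n-1)$ total
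derivatives vanish, and that these conditions are invariant under point
transformations. Doubrov \cite{Do} and Kry\'nski \cite{Kr} obtain the
structure through Wilczynski's theory of linear equations \cite{Wi}.
Godli\'nski and Nurowski \cite{GN} found by Cartan's method that the
conditions can be lowered to order three in $F$, and listed them for
$n=5,6,7$.

To state the theorem in the form we shall prove, define
\begin{equation}\label{v}
v=z\Big(1-\sum_{i=0}^{n-1}\frac{i!}{n!}\,F_i\,z^{n-i}\Big)^{-1/(n+1)}
=\sum_{j\geq 0}v_j\,\frac{z^j}{j!}.
\end{equation}
By the binomial series each $v_j$ is a polynomial in $F_0,\dots,F_{n-1}$,
with $v_0=0$ and $v_1=1$. For $k=1,\dots,n-2$ set
\begin{equation}\label{Ck}
C_k=v_{k+1}''-2v_{k+2}'+v_{k+3}+v_2(v_{k+1}'-v_{k+2})
+(2v_2'+v_2^2-v_3)\,v_{k+1}.
\end{equation}

\begin{theo}\label{main}
The space of solutions of {\em(\ref{ode})} has a paraconformal structure
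for which the hypersurfaces $Z(x,t)=y$ are maximally null if and only if
\begin{equation}\label{cond}
C_1=\dots=C_{n-2}=0
\end{equation}
on $I\times M$. This system is invariant under point transformations, and
more generally under contact transformations.
\end{theo}

Each $C_k$ is a polynomial in $F_i,F_i',F_i''$. Conditions occur only when
$n\geq3$, so Theorem \ref{main} contains the theorem of Dunajski and Tod,
with the bound on the order in $F$ reduced from $n$ to $3$.

Section \ref{sec_proof} contains the proof and an example. In Section
\ref{sec_comp} we shall compare the proof with the earlier ones, and
identify the ingredients which are classical. The cases $n=3,4$ of
(\ref{Ck}) are matched with the known expressions in the Appendix, which
the proof does not use.

\section{W\"unschmann conditions}\label{sec_proof}

We begin by explaining the definition of $v$. Fix $t$, let $\xi$ be a
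second copy of the variable $x$, and put $z=\xi-x$. Then $v$ is a smooth
function of $(x,\xi)$ near the diagonal. A prime means $\p/\p x$ at fixed
$\xi$, so $z'=-1$, and $O(z^j)$ means $z^j$ times a smooth function. For a
function with a pole of finite order at $\xi=x$, let $\Res$ be the
coefficient of $z^{-1}$ in its formal Laurent expansion at fixed $x$. The
residue of a $\xi$--derivative is zero.

Any function $w=z+O(z^2)$ defines an operator
\[
(L_wh)(x)=n!\,\Res\frac{h(\xi)}{w(x,\xi)^{n+1}}.
\]
Since $\Res\big(h(\xi)z^{-i-1}\big)=h^{(i)}(x)/i!$, this is a monic
differential operator of order $n$. Its coefficients are, up to
factorials, those of the polar part of $w^{-n-1}$. Knowing this polar part
is the same as knowing $w/z$ modulo $z^{n+1}$, so
\begin{equation}\label{equal}
L_w=L_{\tilde w}\quad\Longleftrightarrow\quad w-\tilde w=O(z^{n+2}).
\end{equation}
Formula (\ref{v}) says that
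$n!\,v^{-n-1}=n!\,z^{-n-1}-\sum_i i!\,F_i\,z^{-i-1}$. In other words
$L_v$ is the linearisation $L$.

\begin{lemma}\label{key}
Let $P,Q$ be smooth functions of $x$ on an interval, and let
$\Delta=\p_x^2-Q\,\p_x-P$. Let $p=(p_0,p_1)$ be a basis of solutions of
$\Delta p=0$, with Wronskian $W=p_0p_1'-p_1p_0'$. Then the functions
\begin{equation}\label{hj}
h_j=W^{-n}p_0^{\,n-1-j}p_1^{\,j},\qquad j=0,\dots,n-1,
\end{equation}
form a basis of solutions of $Lh=0$ if and only if $\Delta v=O(z^n)$.
\end{lemma}
{\bf Proof.} Consider
\[
K(x,\xi)=\frac{p_0(x)p_1(\xi)-p_1(x)p_0(\xi)}{W(\xi)}=z+O(z^2).
\]
We claim that $L_Kh_j=0$. A change of the basis $p$ alters neither $K$ nor
the span of the $h_j$, so to check this at a given $x$ we may take
$p(x)=(1,0)$. With $b=p_1(\xi)/p_0(\xi)$ we have $W=p_0^2\,\p_\xi b$ and
$K=p_0b/W$, all functions being evaluated at $\xi$. Therefore
\begin{equation}\label{exact}
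\frac{h_j(\xi)}{K^{n+1}}=b^{\,j-n-1}\,\p_\xi b
=\p_\xi\Big(\frac{b^{\,j-n}}{j-n}\Big),
\end{equation}
which has no residue. This proves the claim.

The $h_j$ are linearly independent, as $b$ is not constant, and a monic
operator of order $n$ is determined by $n$ independent solutions. So the
$h_j$ form a basis of solutions of $Lh=0$ exactly when $L_v=L_K$. By
(\ref{equal}) this means $v-K=O(z^{n+2})$.

Now $\Delta K=0$, so $v-K=O(z^{n+2})$ implies $\Delta v=O(z^n)$.
Conversely, let $\Delta v=O(z^n)$. If $v-K=gz^m$ with $g$ smooth and
$2\leq m\leq n+1$, then
\[
\Delta v=\Delta(gz^m)=m(m-1)\,g\,z^{m-2}+O(z^{m-1}),
\]
so $g$ vanishes on the diagonal and $v-K=O(z^{m+1})$. Starting from $m=2$
we reach $v-K=O(z^{n+2})$.
\eop

\noindent{\bf Proof of Theorem \ref{main}.}
The coefficient of $z^j/j!$ in $\Delta v$ is
\[
v_j''-2v_{j+1}'+v_{j+2}-Q(v_j'-v_{j+1})-Pv_j .
\]
It vanishes for $j=0$ and $j=1$ exactly when
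\begin{equation}\label{PQ}
Q=-v_2,\qquad P=v_3-2v_2'-v_2^2,
\end{equation}
and for $j=2,\dots,n-1$ it then equals $C_{j-1}$. Hence
$\Delta v=O(z^n)$ is equivalent to (\ref{PQ}) together with (\ref{cond}).

Suppose that the paraconformal structure exists, and fix $(x_0,t)$. Choose
a basis $e_0,e_1$ of $\spp_t^*$ such that $E(x_0,t)$ is a multiple of
$e_0^{n-1}$. For $x$ near $x_0$ we can write
\[
E=a\,(e_0+b\,e_1)^{n-1},\qquad a\neq0.
\]
Up to binomial coefficients the components of $E$ are
$a,ab,\dots,ab^{n-1}$. Thus $a$ and $b$ are smooth in $x$, and
$L(ab^j)=0$ by (\ref{lin}). Also $b'\neq0$, because $E$ and $E'$ are
independent. Put
\[
p=(u,ub),\qquad u=|a\,(b')^n|^{-1/(n+1)}.
\]
Then $W=u^2b'\neq0$, so $p''=Pp+Qp'$ for some smooth $P,Q$, and
(\ref{hj}) becomes $h_j=\pm ab^j$. Lemma \ref{key} gives
$\Delta v=O(z^n)$, so (\ref{cond}) holds at $(x_0,t)$.

Conversely, assume (\ref{cond}) and define $P,Q$ by (\ref{PQ}). Fix
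$x_0\in I$, and solve the linear equation $\Delta p=0$ on $I$ with
$p(x_0)=(1,0)$ and $p'(x_0)=(0,1)$. The solution is smooth in $(x,t)$. By
Lemma \ref{key} and (\ref{lin}),
\[
E=\sum_{j=0}^{n-1}h_j\,\theta_j
\]
for some one--forms $\theta_j$ on $M$ which do not depend on $x$. They
form a smooth coframe, since the smooth invertible matrix
$(h_j^{(i)}(x_0))$ takes them to the coframe $E^{(i)}(x_0)$. Let $\spp^*$
be the trivial bundle with frame $e_0,e_1$, and identify $\theta_j$ with
$\binom{n-1}{j}e_0^{n-1-j}e_1^j$. In this paraconformal structure
\[
E=W^{-n}(p_0e_0+p_1e_1)^{n-1},
\]
so all the hypersurfaces are maximally null.

Finally, a point or contact transformation takes solutions to solutions,
and we may keep their labels $t$. It multiplies $\dd y-y'\dd x$ by a
nowhere vanishing function, and the pull--back of this form to $I\times M$
is $E$. The two equations therefore determine the same conormal directions
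on $M$. By what has been proved, (\ref{cond}) holds for both or for
neither.
\eop

\subsection{Example}

Let $F$ depend only on $x$ and $y^{(n-1)}$, and put $r=F_{n-1}/n$. Then
$v=zg$ with $g=(1-rz)^{-1/(n+1)}$. Suppose that $r'=r^2$. This gives
$(1-rz)'=r(1-rz)$, and so
\[
\Big(\p_x+\frac{r}{n+1}\Big)g=0,\qquad
\Big(\p_x+\frac{r}{n+1}\Big)^2v=0 .
\]
The second equation has the form $\Delta v=0$, so all the $C_k$ vanish.
For a constant $c$ this applies to
\[
y^{(n)}=\big(c\,y^{(n-1)}\big)^{\frac{n}{n-1}},\qquad
r=\frac{c}{n-1}\big(c\,y^{(n-1)}\big)^{\frac{1}{n-1}},
\]
on the region $c\,y^{(n-1)}>0$. This family was obtained in
\cite[Section 2.1]{DT} with the help of computer algebra. The calculation
above verifies it for all $n$ at once.

\section{Comparison with earlier proofs}\label{sec_comp}

The passage to the linearisation (\ref{lin}), and the use of a second
order equation for $p$, are taken from \cite{DT}. (Our $p$ is scaled
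differently, so $P$ and $Q$ are not the functions with those names there.)
The difficulty of the theorem lies in recognising, by polynomial
conditions, the operators $L$ which have a basis of solutions
$a,ab,\dots,ab^{n-1}$. We know of two earlier ways of doing this for
general $n$.

The first is to differentiate the $(n-1)$st power of $p$ a total of $n$
times. This is the method of \cite{DT}, and it amounts to the recursive
construction of symmetric powers of a second order operator \cite{BMW}. It
produces a triangular array of differential polynomials in $P$ and $Q$.
Entries on three diagonals of the array are evaluated in order to solve
for $P$ and $Q$, and the conditions are what remains after substituting
back. In Section \ref{sec_proof} there is no such array. One explicit
function is differentiated twice, whatever the value of $n$, and $Q$, $P$
and the $C_k$ are read from consecutive Taylor coefficients.

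The second way, followed in \cite{Do} and \cite[Section 3]{Kr}, is to
change both variables so as to remove two coefficients of $L$. The cone of
null directions is easy to see in this normal form. However, the change of
variables is found by solving differential equations, so a further
argument is needed to obtain conditions polynomial in the $F_i$ and their
derivatives. It is supplied by Wilczynski's invariant theory, or by
Se-ashi's reduction of a frame bundle as described in \cite{Do}. Here
polynomiality comes from the binomial series.

The residue calculus which replaces these steps is classical. The
description of differential operators by kernels with a pole on the
diagonal is Cauchy's formula, in the form given to it by Grothendieck and
Sato. Up to a change of variables $L_K$ is the Bol operator of a
projective structure \cite{GP}, and (\ref{exact}) expresses the known fact
that its kernel in a projective coordinate is $(\xi-x)^{-n-1}$. Both
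points are explained by Ben-Zvi and Biswas \cite[Section 2]{BB}, who also
use powers of kernels, truncated at second order, to attach a projective
structure to an operator. The step we have not found in the literature is
to keep the root $v$ modulo $z^{n+2}$ and test it against a second order
equation in the base point $x$. This is what gives Lemma \ref{key} and
formula (\ref{Ck}).

\section*{Appendix}

{\bf Third order equations.} For $n=3$, expanding (\ref{v}) gives
\[
v_2=\tfrac16F_2,\qquad v_3=\tfrac14F_1+\tfrac5{48}F_2^2,\qquad
v_4=F_0+\tfrac5{12}F_1F_2+\tfrac5{48}F_2^3,
\]
and (\ref{Ck}) is W\"unschmann's expression
\[
C_1=\tfrac16F_2''-\tfrac12F_1'-\tfrac13F_2F_2'+\tfrac2{27}F_2^3
+\tfrac13F_1F_2+F_0 .
\]

\vskip 10pt\noindent
{\bf Fourth order equations.} For $n=4$ we find
\begin{gather*}
v_2=\tfrac1{10}F_3,\qquad v_3=\tfrac1{10}F_2+\tfrac9{200}F_3^2,\qquad
v_4=\tfrac15F_1+\tfrac3{25}F_2F_3+\tfrac{33}{1000}F_3^3,\\
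v_5=F_0+\tfrac3{10}F_1F_3+\tfrac1{10}F_2^2+\tfrac{33}{200}F_2F_3^2
+\tfrac{33}{1000}F_3^4,
\end{gather*}
and therefore
\begin{align*}
C_1={}&\tfrac1{10}F_3''-\tfrac15F_2'-\tfrac3{20}F_3F_3'+\tfrac15F_1
+\tfrac1{10}F_2F_3+\tfrac1{40}F_3^3,\\
C_2={}&\tfrac1{10}F_2''+\tfrac9{100}F_3F_3''+\tfrac9{100}(F_3')^2
-\tfrac25F_1'-\tfrac{11}{50}F_2F_3'-\tfrac{23}{100}F_3F_2'\\
&-\tfrac9{50}F_3^2F_3'+F_0+\tfrac7{25}F_1F_3+\tfrac9{100}F_2^2
+\tfrac{29}{200}F_2F_3^2+\tfrac9{320}F_3^4 .
\end{align*}
The left hand sides of the two equations in \cite[Theorem 1.3]{DT} are
$\tfrac75F_3C_1-2C_1'-C_2$ and $-15\,C_1$ respectively.

\end{document}
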